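\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\title{Sharp thresholds for rainbow spanning structures\\ in random graphs and hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm e}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\aut}{aut}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be a $k$-uniform hypergraph on $n$ vertices with bounded degrees. We ask when a random hypergraph on $n$ vertices, with edges colored at random from $c\ge e(H)$ colors, contains a rainbow copy of $H$.

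We prove that for every regular $H$ whose small subgraphs are plentiful in the random hypergraph, the threshold equals the expectation threshold up to a factor $1+o(1)$. This holds for every number of colors, including $c=e(H)$, and also without colors. It follows from a theorem that applies to irregular hypergraphs as well.

For example, every connected vertex-transitive graph $H$ of degree $d\ge3$ with no $K_d$ has sharp threshold $(\ee\,|\mathrm{Aut}(H)|^{1/n}/n)^{2/d}$. Asking for a rainbow copy with no spare color multiplies this threshold by exactly $\ee$.
\end{abstract}

\section{Introduction}

Let $\cH^k_c(n,p)$ be the random colored $k$-uniform hypergraph ($k$-graph) on $[n]$ in which each $k$-set is an edge with probability $p$ and each edge gets a uniformly random color from $[c]$, all independently. A copy of a $k$-graph $H$ is \emph{rainbow} if no color is repeated on it. We allow $c=\infty$, which means that all edges have different colors. This is the usual uncolored model. We call $p_0$ a \emph{sharp threshold} for a property if, for every fixed $\eps>0$, the property holds with high probability (w.h.p.) at $(1+\eps)p_0$ and fails w.h.p.\ at $(1-\eps)p_0$.

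The basic obstruction to containing $H$ is the first moment. The expected number of rainbow copies of a subgraph $J\subseteq H$ is
\[
 \mu_p(J)=\frac{(n)_{v(J)}}{\aut(J)}\cdot\frac{(c)_{e(J)}}{c^{e(J)}}\cdot p^{e(J)},
\]
where the middle factor is $1$ if $c=\infty$. Following Kahn and Kalai \cite{KK}, the \emph{expectation threshold} $p_E=p_E(H,c)$ is the least $p$ such that $\mu_p(J)\ge1$ for all $J\subseteq H$.

Let us first discuss the uncolored problem. The theorems of Frankston, Kahn, Narayanan and Park \cite{FKNP} and of Park and Pham \cite{PP} locate thresholds up to a logarithmic factor. A recent preprint \cite{OAI} bounds the threshold of every graph $H$ by $O(p_E\log e(H))$. Much less is known about the leading constant. Building on the second moment method (see Riordan \cite{R}), it was found for tight and other nonlinear Hamilton cycles by Dudek and Frieze \cite{DF} and Narayanan and Schacht \cite{NS}, and for fourth and higher powers of Hamilton cycles by Makai, Pasch, Petrova and Schmid \cite{MPPS}. Kahn, Narayanan and Park \cite{KNP} conjectured the value $\sqrt{\ee/n}$ for the square of a Hamilton cycle. This was proved by Zhukovskii \cite{Z}, whose paper is the closest to ours. He also found the constant for a wide family of regular graphs, including almost all $d$-regular graphs, under assumptions on edge boundaries and automorphisms.

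For the colored problem, Ferber and Krivelevich \cite{FK} used a coupling of McDiarmid \cite{McD} to show that, for any $H$ with $m$ edges, multiplying $p$ by $c/(c-m+1)$ turns a copy into a rainbow copy. This factor is constant if $c=(1+\eps)m$, but it equals $m$ if $c=m$. Bell, Frieze and Marbach \cite{BFM} gave a rainbow version of \cite{FKNP}. For results on particular structures, see \cite{AHPT,BaF,BeF}. Dudek, English and Frieze \cite{DEF} found the sharp threshold $\ee^2/n$ for a rainbow tight Hamilton cycle with $n$ colors and $k\ge4$.

Our first result says that, for regular hypergraphs, the expectation threshold is asymptotically exact unless a small subgraph is scarce.

\begin{theorem}\label{regular}
Let $k,d\ge2$ and $\gamma>0$ be fixed. Let $H$ be a $d$-regular $k$-graph on $n$ vertices, and let $e(H)\le c\le\infty$. Suppose that $\mu_{p_E}(J)\ge n^{1+\gamma}$ for every connected $J\subseteq H$ with at most $\log^2n$ edges. Then $p_E$ is a sharp threshold for $\cH^k_c(n,p)$ to contain a rainbow copy of $H$.
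\end{theorem}

The hypothesis asks that a vertex be expected to lie in polynomially many copies of each small subgraph. Something of this kind is necessary. For Hamilton cycles in graphs, and for clique factors \cite{JKV}, uncovered vertices raise the threshold above $p_E$ by a power of $\log n$.

For symmetric structures we obtain a formula. For $J\subseteq H$, let
\[
 \partial J=\sum_{w\in V(J)}\big(d_H(w)-d_J(w)\big).
\]
For $m=e(H)$ put $\kappa=(c^m/(c)_m)^{1/m}$, with $\kappa=1$ if $c=\infty$. Then $\kappa\to\ee$ if $c=m$, and $\kappa\to\ee\,(\frac{\eps}{1+\eps})^{\eps}$ if $c=(1+\eps)m$.

\begin{theorem}\label{transitive}
Let $k,d\ge2$ be fixed, and let $H$ be a connected, vertex-transitive, $d$-regular $k$-graph on $n$ vertices. Suppose that $\partial J>d$ for every connected $J\subseteq H$ with at most $\log^2n$ edges. Then, for all $e(H)\le c\le\infty$,
\[
 p_0=\kappa\left(\frac{\ee\cdot\aut(H)^{1/n}}{n}\right)^{k/d}
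\]
is a sharp threshold for $\cH^k_c(n,p)$ to contain a rainbow copy of $H$. For $k=2$, the hypothesis on $\partial J$ holds whenever $d\ge3$ and $H$ contains no $K_d$.
\end{theorem}

Excluding $K_d$ is necessary: if $H$ contains one, then every vertex must be covered by a $K_d$, which requires $p\gg n^{-2/d}$. The theorem covers all discrete tori of fixed dimension at least two, prisms and M\"obius ladders, blow-ups of cycles (which have exponentially many automorphisms), and all powers of tight Hamilton cycles. For instance, for $r\ge2$, a rainbow $r$-th power of a Hamilton cycle with exactly $rn$ colors has sharp threshold $\ee^{1+1/r}n^{-1/r}$. The case $r=2$, $c=\infty$ is Zhukovskii's theorem, for which we get a new proof.

Both results follow from a theorem that does not assume regularity. Given $p$, call a connected $J\subseteq H$ \emph{$K$-critical} if $n^{v(J)-1}p^{e(J)}\le K^{e(J)}$.

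\begin{theorem}\label{main}
Let $k,\Delta\ge2$ and $\gamma,\eps>0$ be fixed. Let $H$ be a $k$-graph on $n$ vertices with all degrees between $1$ and $\Delta$, and let $e(H)\le c\le\infty$. Suppose that $p=o(1)$ satisfies the following.
\begin{enumerate}[$(A1)$]
\item $\mu_p(J)\ge1$ for every $J\subseteq H$.
\item $\mu_p(J)\ge n^{1+\gamma}$ for every connected $J\subseteq H$ with at most $\log^2n$ edges.
\item For every fixed $K>1$, all sufficiently large $n$ and all $j$, each vertex of $H$ lies in at most $\ee^{j/K}$ $K$-critical subgraphs with $j$ edges.
\end{enumerate}
Then $\cH^k_c(n,(1+\eps)p)$ w.h.p.\ contains a rainbow copy of $H$.
\end{theorem}

For regular $H$, condition $(A3)$ follows from the other two. We make no claim about irregular $H$ for which it fails. Here is a natural irregular family for which it holds.

\begin{theorem}\label{planar}
Let $H$ be a $4$-connected planar triangulation on $n$ vertices with bounded maximum degree, and let $3n-6\le c\le\infty$. Then $\kappa(\ee/n)^{1/3}$ is a sharp threshold for $\cH^2_c(n,p)$ to contain a rainbow copy of $H$.
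\end{theorem}

The main difficulty is that sprinkling cannot repair an almost complete copy. The missing part may contain a critical subgraph that does not appear at all at density $\eps p$. Instead, we condition the random hypergraph on having no copy of the target, and plant the edges of a random copy one at a time. We show that each new edge is very likely to preserve the conditioning, and so reach a contradiction when the copy is complete. Each step compares two independent samples of the planted copy, and depends only on the component of their intersection that contains the new edge. This argument needs a few unused vertices and colors. We create them by sending a small part of $H$ to dummy vertices, and we put that part back at the end.

Several ingredients come from earlier work. The induction on ratios is modeled on the proof of the Local Lemma and on Rosenfeld's counting argument \cite{Ros}. Inequality \eqref{plant} below is the planting trick of Achlioptas and Coja-Oghlan \cite{AC}, and Mossel, Niles-Weed, Sun and Zadik \cite{MNSZ} used posterior samples to prove the spread lemma. Conditioning a product measure on a decreasing family is central to the container lemma of Campos and Samotij \cite{CS}; see also \cite{CPP}. Random subgraphs are used to produce spread measures in \cite{PSSS}.

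\medskip
\noindent{\bf Notation.} A subgraph $J\subseteq H$ is a set of edges, and $V(J)$ is their union. Connected subgraphs are nonempty. We write $v(J)$, $e(J)$ and $\aut(J)$ for the numbers of vertices, edges and automorphisms. An embedding is an injection that maps edges to edges. We write $(a)_b=a(a-1)\cdots(a-b+1)$, and often use $(a)_b\ge(a/\ee)^b$ for $b\le a$. Logarithms are natural, $m=e(H)$, and $n$ is always sufficiently large.

\section{Tools}

\subsection{Probabilistic tools}

We use the Chernoff bound for hypergeometric variables \cite[Theorem 2.10]{JLR}: such a variable $X$ satisfies $\Pr[X\ge(1+a)\E X]\le\exp(-a^2\E X/3)$ for $0<a\le3/2$. A random set $S$ is \emph{$\zeta$-spread} if $\Pr[T\subseteq S]\le\zeta^{|T|}$ for every set $T$.

\begin{theorem}[\cite{FKNP}]\label{spread}
There is an absolute constant $C$ with the following property. Let $S$ be a $\zeta$-spread random subset of a finite set $\Omega$, with $|S|\le\ell$ and $\ell\ge2$. Keep each element of $\Omega$ independently with probability $\min\{1,C\zeta\log\ell\}$. Then, with probability at least $1/2$, the kept elements include a set in the support of $S$.
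\end{theorem}

The next lemma is a variant of the coupling in \cite{FK,McD}.

\begin{lemma}\label{coupling}
Let $c<\infty$, and let $Y$ contain each pair in $\binom{[n]}k\times[c]$ independently with probability $p/c$. Then $\cH^k_c(n,p)$ is at least as likely as $Y$ to contain a rainbow copy of $H$.
\end{lemma}

\begin{proof}
Pass from $Y$ to $\cH^k_c(n,p)$ by changing the law of one $k$-set at a time, and condition on all the other $k$-sets. If these contain no rainbow copy, let $\ell$ be the number of colors which complete a copy when put on the current $k$-set. The probability of success changes from $1-(1-p/c)^\ell$ to $\ell p/c$, so it does not decrease.
\end{proof}

\subsection{Counting connected subgraphs}

For connected $J\subseteq H$, let $a(J)$ be the maximum, over $w\in V(H)$, of the number of embeddings of $J$ in $H$ whose image contains $w$. It depends only on the isomorphism type of $J$. A subgraph with components $J_1,\dots,J_t$ has at most $\prod_l n\,a(J_l)$ embeddings in $H$.

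\begin{lemma}\label{count}
Let $H$ have maximum degree at most $\Delta$. Each vertex lies in at most $\binom{j+b+1}{b}$ connected subgraphs $J$ with $e(J)=j$ and $\partial J\le b$. Moreover, for some $C_0=C_0(k,\Delta)$, each vertex lies in at most $C_0^j$ connected subgraphs with $j$ edges, and each of them has $a(J)\le C_0^j$.
\end{lemma}

\begin{proof}
Explore $J$ from the given vertex in a canonical order. For each edge of $H$ that meets a discovered vertex, record whether it belongs to $J$. The record determines $J$, and has $j$ ones and at most $\partial J$ zeros. This gives the first bound, and the second follows since $\partial J\le k\Delta j$. Embedding the edges of $J$ in a connected order gives $a(J)\le kj(\Delta\,k!)^j$.
\end{proof}

We have $n^{v(J)-1}p^{e(J)}\ge\aut(J)\mu_p(J)/n$. So $(A2)$ implies that
\begin{equation}\label{long}
 \text{every $K$-critical $J$ has } e(J)\ge\gamma\log n/\log K .
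\end{equation}

\subsection{The slack of a subgraph}

From here to the end of Section \ref{sec:embed}, we assume the hypotheses of Theorem \ref{main}, with $c\le n^2$ and $\eps$ small. Implicit constants may depend on all fixed parameters. Note that $n/k\le m\le\Delta n$. The \emph{slack} of a connected $J\subseteq H$ is
\[
 \xi(J)=\frac{n^{v(J)-1}(\ee^{\eps}p)^{e(J)}}{a(J)} .
\]

\begin{lemma}\label{slack}
Every connected $J$ has $\xi(J)\ge \ee^{\eps e(J)/2}$. For every fixed $\eta>0$, uniformly in $w\in V(H)$,
\[
 \sum_{J\text{ connected},\ w\in V(J)}\xi(J)^{-\eta}\le n^{-\Omega(1)} .
\]
In particular, $\xi(J)\ge n^{\Omega(1)}$.
\end{lemma}

\begin{proof}
Let $K$ be large in terms of $\eps,\eta,C_0$, and write $j=e(J)$.

Suppose that $J$ is not $K$-critical. Then $n^{v(J)-1}p^j$ exceeds $K^j$. It is also at least $n^\gamma$, by $(A2)$ if $j\le\log^2n$, and trivially otherwise. Hence $\xi(J)\ge n^{\gamma/2}(\sqrt K/C_0)^j$. By Lemma \ref{count}, these subgraphs contribute at most $n^{-\gamma\eta/2}$ to the sum.

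Suppose that $J$ is $K$-critical. So are all its copies in $H$, and $(A3)$ gives $a(J)\le\aut(J)\ee^{j/K}$. Therefore
\[
 \xi(J)\ge\frac{\mu_p(J)}{n}\,\ee^{(\eps-1/K)j}\ge\ee^{\eps j/2},
\]
using $(A2)$ if $j\le\log^2n$ and $(A1)$ otherwise. By $(A3)$ and \eqref{long}, these subgraphs contribute at most
\[
 \sum_{j\ge\gamma\log n/\log K}\ee^{j/K-\eta\eps j/2}=n^{-\Omega(1)}.\qedhere
\]
\end{proof}

We next choose the vertices that will be sent to dummies. Put
\[
 h=\Big\lfloor\frac{n}{2\log n}\Big\rfloor,\qquad q=\frac{p}{\log^4n},\qquad L=(p/q)^\Delta=(\log n)^{4\Delta}.
\]

\begin{lemma}\label{chooseI}
There is a set $I\subseteq V(H)$ of size $h$ such that no edge contains two vertices of $I$, and $L^{|V(J)\cap I|}\le\xi(J)^{2/3}$ for every connected $J$.
\end{lemma}

\begin{proof}
Put each vertex in $I_0$ independently with probability $1/\log n$. Discard $w\in I_0$ if it shares an edge with another vertex of $I_0$, or if some connected $J$ containing $w$ has $L^{|V(J)\cap I_0\setminus\{w\}|}>\xi(J)^{1/2}$.

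Given $w\in I_0$, the first event has probability $o(1)$. Let $\theta=1/(8\Delta)$, so that $L^\theta=\sqrt{\log n}$. By Markov's inequality and Lemma \ref{slack}, a given $J$ causes the second event with probability at most
\[
 (1+\log^{-1/2}n)^{ke(J)}\,\xi(J)^{-\theta/2}\le\xi(J)^{-\theta/4}.
\]
These bounds sum to $o(1)$. So in some outcome at least $h$ vertices remain, and we let $I$ consist of $h$ of them. Then $L^{|V(J)\cap I|}\le L\,\xi(J)^{1/2}\le\xi(J)^{2/3}$.
\end{proof}

\subsection{An auxiliary hypergraph}

Let $D$ be the set of edges that meet $I$, so $h\le|D|\le\Delta h$. We use three disjoint host sets: the real vertices $V_1=[n]$, a set $V_2$ of $n$ \emph{dummy} vertices, and the set $V_3$ of $c$ colors. Write $n_i=|V_i|$.

Form $H^*$ from $H$ by adding a new vertex $\hat f$ to every edge $f\notin D$. The edges of $D$ are unchanged, and we identify the edges of $H^*$ with those of $H$. Split the vertices of $H^*$ into classes
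\[
 U_1\supseteq V(H)\setminus I,\qquad U_2\supseteq I,\qquad U_3\supseteq\{\hat f:f\notin D\},
\]
padded with isolated vertices so that $|U_i|=n_i$. With $\delta=h/(\Delta n)=\Theta(1/\log n)$, each $U_i$ contains at least $\delta n_i$ padding vertices. For $U_3$, this holds because $c-m+|D|\ge c|D|/m$. A \emph{placement} is a bijection $\phi$ with $\phi(U_i)=V_i$ for $i=1,2,3$.

The possible images of edges form a set $\Omega=\Omega_1\cup\Omega_2$.
\begin{itemize}
\item An element $x\in\Omega_1$ consists of $k$ real vertices and a color. Its weight is $p_x=p/c$.
\item An element $x\in\Omega_2$ consists of $k-1$ real vertices and a dummy. Its weight is $p_x=q$.
\end{itemize}
Write $p_f$ for the common weight of the possible images of an edge $f$. Let $X_u$ contain each $x\in\Omega$ independently with probability $up_x$. We will take $u$ between $u_0=\ee^{3\eps}$ and $u_1=\ee^{4\eps}$.

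For $J\subseteq H$, let $V^*(J)$ be its vertex set in $H^*$, and let $r_i=|V^*(J)\cap U_i|$. Then $r_1+r_2=v(J)$ and $r_3=|J\setminus D|$, so
\begin{equation}\label{weights}
 \prod_i n_i^{-r_i}\prod_{f\in J}p_f^{-1}=\frac{(p/q)^{|J\cap D|}}{n^{v(J)}p^{e(J)}}\le\frac{L^{|V(J)\cap I|}}{n^{v(J)}p^{e(J)}} .
\end{equation}
Let $\tau$ be a uniformly random permutation of $V(H^*)$ preserving each class, and define
\[
 \omega(J)=\Pr[\tau(J)\subseteq H^*]\prod_{f\in J}(u_0p_f)^{-1}.
\]
The probability here is at most the number of embeddings of $J$ in $H$ divided by $\prod_i(n_i)_{r_i}$.

\begin{lemma}\label{global}
$\sum_{J\subseteq H}\ee^{\eps e(J)}\omega(J)\le\exp(n/\log^5n)$.
\end{lemma}

\begin{proof}
Let $\Xi(J)$ be the product of the slacks of the components of $J$. Assign each component to one of its vertices. Lemma \ref{slack} then gives, for every fixed $\eta>0$,
\begin{equation}\label{Xi}
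 \sum_{J\subseteq H}\Xi(J)^{-\eta}\le(1+n^{-\Omega(1)})^n\le\exp(n^{1-\Omega(1)}).
\end{equation}

Write $j=e(J)$. Choose a constant $\beta>0$ so small that $\prod_i(n_i)_{r_i}\ge\ee^{-\eps j}\prod_in_i^{r_i}$ whenever $j\le\beta n$. For such $J$, \eqref{weights} and Lemma \ref{chooseI} give
\[
 \ee^{\eps j}\omega(J)\le L^{|V(J)\cap I|}/\Xi(J)\le\Xi(J)^{-1/3},
\]
and we can apply \eqref{Xi}.

Now let $j>\beta n$, and let $N(J)$ be the number of copies of $J$ in $H$. We have $(n)_{r_1}(n)_{r_2}\ge(n)_{v(J)}$, $\ (c)_{r_3}/c^{r_3}\ge(c)_j/c^j$ and $L^h=\ee^{o(n)}$. Hence
\[
 \ee^{\eps j}\omega(J)\le\ee^{-2\eps j+o(n)}\frac{N(J)}{\mu_p(J)},
 \qquad\text{and also}\qquad
 \frac{N(J)}{\mu_p(J)}\le\frac{\ee^{v(J)+j+\eps j}}{\Xi(J)} .
\]
There are at most $2^{\Delta n}$ subgraphs, so those with $\Xi(J)>\ee^{4\Delta n}$ contribute $o(1)$. By \eqref{Xi}, the number of subgraphs with $\Xi(J)\le\ee^{4\Delta n}$ is at most $\ee^{4\Delta\eta n+o(n)}$ for every fixed $\eta$, and so it is $\ee^{o(n)}$. As $\Xi$ is an isomorphism invariant, each of them has $N(J)\le\ee^{o(n)}$. By $(A1)$, their total contribution is at most $\ee^{-2\eps\beta n+o(n)}=o(1)$.
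\end{proof}

\section{Embedding the auxiliary hypergraph}\label{sec:embed}

In this section we prove the main technical lemma.

\begin{lemma}\label{key}
With probability at least $1-\ee^{-n}$, there is a placement $\phi$ with $\phi(H^*)\subseteq X_{u_1}$.
\end{lemma}

Let $\cA$ be the decreasing family of subsets of $\Omega$ that contain no $\phi(H^*)$. Suppose for a contradiction that $\Pr[X_{u_1}\in\cA]>\ee^{-n}$. Put $\lambda=4n/(u_1-u_0)$. For $F\subseteq H^*$, define
\[
 z(F)=\int_{u_0}^{u_1}\Pr[X_u\cup\phi(F)\in\cA]\,\ee^{\lambda(u-u_0)}\,du,
\]
where $\phi$ is a uniformly random placement, independent of $X_u$. Then
\[
 z(\emptyset)\ge\ee^{-n}(\ee^{4n}-1)/\lambda\ge\ee^{2n}\qquad\text{and}\qquad z(H^*)=0 .
\]
With $\rho=\log^{-5}n$, we will obtain a contradiction by proving that
\begin{equation}\label{step}
 z(F\cup\{f_0\})\ge\ee^{-\rho}z(F)\qquad\text{for all $F\subseteq H^*$ and $f_0\in H^*\setminus F$.}
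\end{equation}
We use induction on $|F|$. Fix $F$ and $f_0$. By the induction hypothesis,
\begin{equation}\label{IH}
 z(G)\ge\ee^{-\rho|G\setminus G'|}z(G')\qquad\text{whenever } G'\subseteq G\subseteq F.
\end{equation}
In particular, $z(G)\ge\ee^{-\rho m}z(\emptyset)\ge1$ for all $G\subseteq F$. All estimates below are uniform in $F$ and $f_0$.

\subsection{The planted model}

For a function $\Psi$ of $u$ and $X\subseteq\Omega$, write
\[
 \langle\Psi\rangle=\int_{u_0}^{u_1}\E\big[\one_{\cA}(X_u)\Psi(u,X_u)\big]\,\ee^{\lambda(u-u_0)}\,du .
\]
We write $\E_\phi$ and $\E_{\phi,\phi'}$ for averages over independent uniform placements. For $G\subseteq F$, define the following functions of $(u,X)$:
\[
 W_G(\phi)=\one[\phi(G)\subseteq X]\prod_{f\in G}(up_f)^{-1},\qquad Z_G=\E_\phi W_G(\phi).
\]
Note that $Z_G$ is nondecreasing in $X$, and that $Z_\emptyset=1$. For fixed $\phi$, the set $X_u\cup\phi(G)$ is distributed as $X_u$ conditioned on containing $\phi(G)$. Hence $z(G)=\langle Z_G\rangle$.

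The \emph{planted model} $\Pr_G$ is the following law of $(u,X,\phi,\phi')$. The pair $(u,X)$ is distributed so that $\E_G\Psi=\langle Z_G\Psi\rangle/z(G)$. Given $(u,X)$, the placements $\phi$ and $\phi'$ are independent, each with law $\pi_G$ proportional to $W_G$. Equivalently, $(u,X,\phi)$ is obtained by drawing $u$ with density proportional to $\ee^{\lambda u}$, drawing $\phi$ uniformly, setting $X=X_u\cup\phi(G)$, and conditioning on $X\in\cA$.

We need two simple inequalities. First, directly from the definition,
\begin{equation}\label{plant}
 \Pr\nolimits_G[Z_G<\theta Z_{G'}]\le\theta\,z(G')/z(G)\qquad\text{for all }\theta>0 .
\end{equation}
Second, let $Q\subseteq\Omega$, and let $\Psi\ge0$ be nonincreasing in $X\cap Q$ when $u$ and $X\setminus Q$ are fixed. Then
\begin{equation}\label{mono}
 \Big\langle\Psi\cdot\one[Q\subseteq X]\prod_{x\in Q}(up_x)^{-1}\Big\rangle\le\langle\Psi\rangle .
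\end{equation}
Indeed, given $u$ and $X\setminus Q$, the function $\one_\cA\Psi$ is smallest when $Q\subseteq X$.

Call $x\in\Omega$ \emph{blocked} if $X\cup\{x\}\notin\cA$, and let $B=B(X)$ be the set of blocked elements. By the second description of the planted model,
\begin{equation}\label{ratio}
 z(F\cup\{f_0\})/z(F)=1-\Pr\nolimits_F[\phi(f_0)\in B].
\end{equation}
We will show that $B$ is small, and that $\phi(f_0)$ is well spread even when $X$ is known.

\begin{claim}\label{blocked}
$\E_F\sum_{x\in B}p_x\le2\lambda$.
\end{claim}

\begin{proof}
Let $X=X_u\cup\phi(F)$ with $\phi$ uniform, and let $P(u)=\Pr[X\in\cA]$. If $X\in\cA$, then every blocked element is pivotal for this event. So Russo's formula gives $-P'(u)\ge\E[\one_\cA(X)\sum_{x\in B}p_x]$. Integrating by parts,
\[
 z(F)\,\E_F\sum_{x\in B}p_x\le\int_{u_0}^{u_1}-P'(u)\,\ee^{\lambda(u-u_0)}\,du\le1+\lambda z(F)\le2\lambda z(F).\qedhere
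\]
\end{proof}

\subsection{Global estimates}

Put $s=\lceil n/\log^4n\rceil$ and $\eps'=\eps/(k+1)$.

\begin{claim}\label{holes}
Let $G\subseteq F$.
\begin{enumerate}[$(a)$]
\item $\Pr_G[\,|\phi(G)\cap\phi'(G)|\ge s\,]\le\ee^{-\eps s/3}$.
\item Let $R$ be a set of at most $(k+1)s$ vertices of $H^*$ that lie in no edge of $G$. Then
\[
 \Pr\nolimits_G[\phi|_R=\phi'|_R]\le2\prod_i(\ee^{\eps'}/n_i)^{|R\cap U_i|}.
\]
\end{enumerate}
\end{claim}

\begin{proof}
For an event $\cE$ depending only on $\tau=\phi'^{-1}\phi$, let
\[
 \Sigma(\cE)=\E_{\phi,\phi'}\Big[\one_\cE\prod_{x\in\phi(G)\cap\phi'(G)}(u_0p_x)^{-1}\Big].
\]
Apply \eqref{plant} with $G'=\emptyset$, and then \eqref{mono} with $\Psi=1$ and $Q=\phi(G)\cup\phi'(G)$. For every $\theta>0$, this gives
\[
 \Pr\nolimits_G[\cE]\le\theta\frac{z(\emptyset)}{z(G)}+\frac{\big\langle\E_{\phi,\phi'}[\one_\cE W_G(\phi)W_G(\phi')]\big\rangle}{\theta z(G)}
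 \le\ee^{\rho m}\Big(\theta+\frac{\Sigma(\cE)}{\theta}\Big).
\]
Optimizing $\theta$, we get
\begin{equation}\label{transfer}
 \Pr\nolimits_G[\cE]\le2\ee^{\rho m}\sqrt{\Sigma(\cE)},\qquad\text{where }\rho m=O(n/\log^5n).
\end{equation}
To estimate $\Sigma(\cE)$, we sum over the possible values of $J=\{f\in G:\tau(f)\in G\}$.

For the event in $(a)$, this gives $\Sigma(\cE)\le\sum_{e(J)\ge s}\omega(J)$. So $(a)$ follows from Lemma \ref{global} and \eqref{transfer}.

For $(b)$, let $Y_i$ be the set of vertices of $U_i$ that lie in no edge of $G$. Put $y_i=|Y_i|\ge\delta n_i$, and
\[
 O_i=|\phi(Y_i)\cap\phi'(Y_i)|=|\tau(Y_i)\cap Y_i| .
\]
Let $\cE$ be the event that $O_i>\ee^{\eps'/2}y_i^2/n_i$ for some $i$. By Lemma \ref{global}, the subgraphs $J$ with more than $n/\log^3n$ edges contribute $\exp(-\Omega(n/\log^3n))$ to $\Sigma(\cE)$. For a smaller $J$, condition a uniform $\tau$ on a restriction to $V^*(J)$ that maps $J$ into $G$. Both $V^*(J)$ and its image avoid $Y_i$. So $O_i$ is hypergeometric with mean $(1+o(1))y_i^2/n_i=\Omega(n/\log^2n)$, and $\cE$ has conditional probability $\exp(-\Omega(n/\log^2n))$. Lemma \ref{global} and \eqref{transfer} now give
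\[
 \Pr\nolimits_G[\cE]\le\exp(-\Omega(n/\log^3n)).
\]

The weight $W_G(\phi)$ does not depend on the restriction of $\phi$ to the sets $Y_i$. So, given everything else, $\phi$ and $\phi'$ map these sets onto their images by independent uniform bijections. Write $t_i=|R\cap U_i|=o(y_i)$. The conditional probability that $\phi$ and $\phi'$ agree on $R$ is
\[
 \prod_i\frac{(O_i)_{t_i}}{((y_i)_{t_i})^2}\le\prod_i\Big(\frac{O_i}{(y_i-t_i)^2}\Big)^{t_i}.
\]
Outside $\cE$, this is at most $\prod_i(\ee^{\eps'}/n_i)^{t_i}$. On $\cE$, it is at most $(2/\delta)^{|R|}\prod_in_i^{-t_i}$, because $O_i\le y_i$. Since $(2/\delta)^{|R|}=\exp(O(s\log\log n))$, we have $(2/\delta)^{|R|}\Pr_G[\cE]\le1$. This proves $(b)$.
\end{proof}

\subsection{The local estimate}

Let $\mathcal J$ be the family of connected $J$ with $f_0\in J\subseteq F\cup\{f_0\}$ and $e(J)\le s$. For $J\in\mathcal J$, let $F_J$ consist of the edges of $F$ that are disjoint from $V(J)$. By \eqref{IH} and Lemma \ref{slack},
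\begin{equation}\label{FJ}
 z(F_J)/z(F)\le\ee^{\rho k\Delta e(J)}\le\min\{\ee^{\eps e(J)},\,\xi(J)^{1/12}\}.
\end{equation}
Let $\cT$ be the event, depending only on $(u,X)$, that
\[
 Z_F\ge\xi(J)^{-1/6}Z_{F_J}\qquad\text{for every }J\in\mathcal J .
\]
By \eqref{plant}, \eqref{FJ} and Lemma \ref{slack},
\begin{equation}\label{typical}
 \Pr\nolimits_F[\cT\text{ fails}]\le\sum_{J\in\mathcal J}\xi(J)^{-1/12}\le n^{-\Omega(1)}.
\end{equation}

\begin{claim}\label{local}
$\Pr_F[\cT\text{ and }\phi(f_0)=\phi'(f_0)]\le p_{f_0}\,n^{-1-\Omega(1)}$.
\end{claim}

\begin{proof}
Suppose that $\phi(f_0)=\phi'(f_0)$. Consider the component containing this edge in the hypergraph $\phi(F\cup\{f_0\})\cap\phi'(F\cup\{f_0\})$. By Claim \ref{holes}$(a)$, the probability that there is such a component with more than $s$ edges is at most $\ee^{-\eps s/3}$. This is negligible, because $(A2)$ gives $p\ge n^{1-k}$, and so $p_{f_0}\ge n^{-k-1}$.

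Otherwise, the component equals $\phi(J)=\phi'(J')$ for some $J,J'\in\mathcal J$. Here we use that the vertices $\hat f$ have degree one, so that connectivity in $H^*$ and in $H$ is the same. The restriction $\sigma$ of $\phi'^{-1}\phi$ to $V^*(J)$ is a class-preserving isomorphism from $J$ to $J'$ with $\sigma(f_0)=f_0$. Thus $\xi(J')=\xi(J)$, and there are at most $a(J)$ choices of $\sigma$ for each $J$.

Fix $J$ and $\sigma$, write $j=e(J)$, and let $\cE$ be the event that $(\phi,\phi')$ produces these data. On $\cT$ we have $Z_F\ge\xi(J)^{-1/6}\sqrt{Z_{F_J}Z_{F_{J'}}}$. Therefore, with the convention $0/0=0$,
\begin{equation}\label{two}
 \Pr\nolimits_F[\cT\cap\cE]\le\frac{\xi(J)^{1/6}}{z(F)}\,\E_{\phi,\phi'}\left[\one_\cE\left\langle\frac{W_F(\phi)W_F(\phi')}{\sqrt{Z_{F_J}Z_{F_{J'}}}}\right\rangle\right].
\end{equation}

Fix $(\phi,\phi')\in\cE$, and put $Q=\phi(F\setminus F_J)\cup\phi'(F\setminus F_{J'})$. This is the set of edges of $\phi(F)\cup\phi'(F)$ that meet $\phi(V(J))=\phi'(V(J'))$. So $Q$ is disjoint from $\phi(F_J)\cup\phi'(F_{J'})$. By the definition of a component, the edges of $Q$ used by both placements are exactly those of $\phi(J\setminus\{f_0\})$. Hence
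\[
 W_F(\phi)W_F(\phi')=W_{F_J}(\phi)W_{F_{J'}}(\phi')\cdot\one[Q\subseteq X]\prod_{x\in Q}(up_x)^{-1}\prod_{f\in J\setminus\{f_0\}}(up_f)^{-1}.
\]
The function $\Psi=W_{F_J}(\phi)W_{F_{J'}}(\phi')/\sqrt{Z_{F_J}Z_{F_{J'}}}$ is nonincreasing in $X\cap Q$, since its numerator does not depend on $X\cap Q$. Apply \eqref{mono}, and then relax $\cE$ to the event that $\phi=\phi'\sigma$ on $V^*(J)$. The expectation in \eqref{two} is then at most
\[
 \prod_{f\in J\setminus\{f_0\}}(u_0p_f)^{-1}\cdot\Big\langle\sqrt{Z_{F_J}Z_{F_{J'}}}\,\sum_\psi\alpha(\psi)\alpha'(\psi)\Big\rangle .
\]
Here $\alpha$ is the law of $\phi|_{V^*(J)}$ under $\pi_{F_J}$, and $\alpha'$ is the law of $\phi'\sigma$ under $\pi_{F_{J'}}$. By the inequality of arithmetic and geometric means, the last bracket is at most
\[
 \tfrac12\,z(F_J)\Pr\nolimits_{F_J}[\phi=\phi'\text{ on }V^*(J)]+\tfrac12\,z(F_{J'})\Pr\n\limits_{F_{J'}}[\phi=\phi'\text{ on }V^*(J')].
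\]
The set $V^*(J)$ has at most $(k+1)j$ vertices, and none of them lies in an edge of $F_J$. The same holds for $J'$. So Claim \ref{holes}$(b)$ and \eqref{FJ} bound this expression by $2z(F)\,\ee^{2\eps j}\prod_in_i^{-r_i}$, where $r_i=|V^*(J)\cap U_i|$.

Now sum over $\sigma$, and use \eqref{weights}, $u_0=\ee^{3\eps}$ and Lemma \ref{chooseI}. The total contribution of $J$ is at most
\[
 2u_0p_{f_0}\,\xi(J)^{1/6}\,\frac{a(J)\,L^{|V(J)\cap I|}}{n^{v(J)}(\ee^\eps p)^j}\le\frac{2u_0p_{f_0}}{n}\,\xi(J)^{-1/6}.
\]
Summing over $J\in\mathcal J$ with Lemma \ref{slack} proves the claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
Given $(u,X)$, let $\pi(x)=\pi_F[\phi(f_0)=x]$. This vanishes unless $p_x=p_{f_0}$. By the Cauchy--Schwarz inequality and Claims \ref{blocked} and \ref{local},
\begin{align*}
 \Pr\nolimits_F[\cT\text{ and }\phi(f_0)\in B]
 &=\E_F\Big[\one_\cT\sum_{x\in B}\pi(x)\Big]
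 \le\Big(\E_F\sum_{x\in B}p_x\Big)^{1/2}\Big(\E_F\Big[\one_\cT\sum_x\frac{\pi(x)^2}{p_{f_0}}\Big]\Big)^{1/2}\\
 &\le\big(2\lambda\,n^{-1-\Omega(1)}\big)^{1/2}=n^{-\Omega(1)} .
\end{align*}
Together with \eqref{typical} and \eqref{ratio}, this gives $z(F\cup\{f_0\})/z(F)\ge1-n^{-\Omega(1)}\ge\ee^{-\rho}$. So \eqref{step} holds by induction. It follows that $z(H^*)>0$, which is the desired contradiction.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}
We first reduce to $c\le n^2$. Suppose that $n^2<c\le\infty$, and put $c'=\lceil n^{3/2}\rceil$. Since $(c')_j/(c')^j\ge(1-m/c')^j$ for $j\le m$, the hypotheses hold with $c'$ colors at $p/(1-m/c')=(1+o(1))p$. If $c<\infty$, group the colors into $c'$ classes of equal size, discarding fewer than $c'$ colors. This changes the edge probability by a factor $1-o(1)$, and a copy that is rainbow with respect to the classes is rainbow. If $c=\infty$, simply color the edges at random with $c'$ colors. So we may assume $c\le n^2$.

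We identify $\Omega_1$ with $\binom{[n]}k\times[c]$. Let $X^{(i)}=X_{u_1}\cap\Omega_i$ for $i=1,2$. By Lemma \ref{key}, w.h.p.\ $X^{(1)}$ has the following property: with probability at least $1/2$ over $X^{(2)}$, some placement satisfies $\phi(H^*)\subseteq X^{(1)}\cup X^{(2)}$. Fix such an $X^{(1)}$. We construct a random set $S\subseteq\Omega_1$ as follows.
\begin{enumerate}[$(1)$]
\item Sample $X^{(2)}$ conditioned on the existence of such a placement, and let $\phi$ be the first one in a fixed order. For every $T'\subseteq\Omega_2$ we have $\Pr[T'\subseteq\phi(D)]\le2(u_1q)^{|T'|}$.
\item Exactly $h$ real vertices lie outside $\phi(V(H)\setminus I)$. Replace the $h$ dummies in $\phi(I)$ by these vertices, using a uniformly random bijection.
\item There are $c_0=c-m+|D|\ge\delta c$ colors not used on the edges outside $D$. Color the edges of $D$ by a uniformly random injection into these colors.
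\end{enumerate}
Let $S$ be the resulting set of $|D|$ colored edges. By construction, $X^{(1)}\cup S$ always contains a rainbow copy of $H$.

We show that $S$ is well spread. Let $T\subseteq\Omega_1$ have size $t\ge1$. We may assume that its elements have distinct underlying $k$-sets. If $T\subseteq S$, then each element of $T$ has exactly one vertex that replaced a dummy. There are at most $k^t$ ways to specify these vertices. If $t'\le t$ of them are distinct, there are at most $n^{t'}$ ways to specify the corresponding dummies. These choices determine $t$ distinct elements of $\Omega_2$, which must lie in $\phi(D)$. Given $\phi$, steps $(2)$ and $(3)$ then produce $T$ with probability at most $1/((h)_{t'}(c_0)_t)$. Therefore
\[
 \Pr[T\subseteq S]\le2\Big(k\cdot u_1q\cdot\frac{\ee n}{h}\cdot\frac{\ee}{\delta c}\Big)^t,
\]
and $S$ is $\zeta$-spread for some $\zeta=O\big(p/(c\log^2n)\big)$.

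Let $X'$ contain each element of $\Omega_1$ independently with probability $\eps p/c$. We can couple $X'$ to contain $\Omega(\log n)$ independent random sets, each with the probability required in Theorem \ref{spread} for $\ell=|D|$. So w.h.p.\ $X'$ contains a set in the support of $S$, and then $X^{(1)}\cup X'$ contains a rainbow copy of $H$.

The set $X^{(1)}\cup X'$ contains each element of $\Omega_1$ independently with probability at most $(\ee^{4\eps}+\eps)p/c$. By Lemma \ref{coupling}, $\cH_c^k(n,(\ee^{4\eps}+\eps)p)$ w.h.p.\ contains a rainbow copy of $H$. Since $\eps>0$ was arbitrarily small, the theorem follows.
\end{proof}

\section{Applications of Theorem \ref{main}}

We verify $(A3)$ by showing that critical subgraphs have small boundary.

\begin{lemma}\label{boundary}
Assume $(A2)$. Suppose that, for each fixed $K$, every $K$-critical $J$ has $\partial J=O(1+e(J)/\log n)$. Then $(A3)$ holds. In particular, if $H$ is $d$-regular, then $(A1)$ and $(A2)$ imply $(A3)$.
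\end{lemma}

\begin{proof}
By \eqref{long}, a $K$-critical subgraph with $j$ edges has $j=\Omega(\log n)$, and so $\partial J=o(j)$. By Lemma \ref{count}, each vertex lies in at most $\ee^{o(j)}$ of them.

If $H$ is $d$-regular, then $\partial J=d\,v(J)-k\,e(J)$. Also $\mu_p(H)\ge1$ gives $p\ge n^{-k/d}$. Hence $n^{v(J)-1}p^{e(J)}\ge n^{\partial J/d-1}$, and a $K$-critical $J$ has $\partial J\le d+d\,e(J)\log K/\log n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{regular}]
A subgraph $J$ has at most $v(J)/2$ components, so $\aut(J)\le n^{v(J)/2}C_0^{e(J)}$. This shows that $p_E=o(1)$. Conditions $(A1)$ and $(A2)$ hold at $p_E$, so the upper bound follows from Lemma \ref{boundary} and Theorem \ref{main}.

For the lower bound, take a nonempty $J$ with $\mu_{p_E}(J)=1$. The hypothesis implies that $\mu_{p_E}$ tends to infinity on nonempty subgraphs of bounded size, so $e(J)\to\infty$. Thus $\mu_{(1-\eps)p_E}(J)=o(1)$, and Markov's inequality completes the proof.
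\end{proof}

\begin{remark}
For $k=2$ and $3\le d\le6$, the hypothesis of Theorem \ref{regular} holds whenever $\partial J>d$ for all connected $J$ with at most $\log^2n$ edges. Indeed, $\mu_{p_E}(H)\ge1$ gives $p_E\ge(2.7/n)^{2/d}$. Fixing the vertices of $J$ in breadth-first order gives $\aut(J)\le d!\,v(J)\,2.61^{v(J)}$, since $b!\le2.61^b$ for $b\le5$. Hence $\mu_{p_E}(J)=\Omega(n^{1+1/d})$.
\end{remark}

For Theorem \ref{transitive} we need to compare the symmetries of a subgraph with those of $H$.

\begin{lemma}\label{auts}
Let $H$ be a vertex-transitive $d$-regular $k$-graph on $n$ vertices, and let $g=\aut(H)^{1/n}$. Every connected $J\subseteq H$ has $\aut(J)\le v(J)\,(kd)^{2\partial J}g^{v(J)}$.
\end{lemma}

\begin{proof}
For $U\subseteq V(H)$, let $\Gamma_U$ be the group of automorphisms of $H$ that fix every vertex outside $U$. Then
\[
 |\Gamma_U||\Gamma_{U'}|=|\Gamma_U\Gamma_{U'}||\Gamma_U\cap\Gamma_{U'}|\le|\Gamma_{U\cup U'}||\Gamma_{U\cap U'}| .
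\]
So the family of sets maximizing $|\Gamma_U|g^{-|U|}$ is closed under unions, as well as under automorphisms. By transitivity, it contains $\emptyset$ or $V(H)$. Hence $|\Gamma_U|\le g^{|U|}$ for all $U$.

Order $V(J)$ so that every vertex after the first shares an edge of $J$ with an earlier one. Let $G_i$ be the group of automorphisms of $J$ that fix the first $i$ vertices. Then $G_1$ has index at most $v(J)$ in the full group, and each $G_{i+1}$ has index at most $kd$ in $G_i$.

The set $A=\{w\in V(J):d_J(w)<d\}$ is invariant, and $|A|\le\partial J$. The groups induced on $A$ by the $G_i$ form a chain that ends in the trivial group and has indices at most $kd$. By a theorem of Babai \cite{Bab}, a chain of subgroups of the symmetric group on $A$ has at most $2|A|$ strict inclusions. So $G_1$ induces at most $(kd)^{2\partial J}$ permutations of $A$. Finally, an automorphism of $J$ that fixes $A$ pointwise extends by the identity to an element of $\Gamma_{V(J)}$.
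\end{proof}

\begin{proof}[Proof of Theorem \ref{transitive}]
We have $\mu_{p_0}(H)=n!\,(\ee/n)^n=O(\sqrt n)$, so Markov's inequality gives the lower bound.

Let $p=(1+\eps)p_0$. Since $H$ is connected, $g=\aut(H)^{1/n}$ is bounded by Lemma \ref{count}, and so $p=o(1)$. For $j\le m$ we have $(c)_j/c^j\ge\kappa^{-j}$. Let $J$ have components $J_1,\dots,J_t$. Using $k\,e(J)/d=v(J)-\partial J/d$ and Lemma \ref{auts}, we obtain
\[
 \mu_p(J)\ge\frac1{t!}\prod_{l=1}^t\frac{(1+\eps)^{e(J_l)}}{v(J_l)}\left(\frac{n}{\ee g(kd)^{2d}}\right)^{\partial J_l/d}.
\]
Each factor in the product is at least $n^{1+1/(2d)}$. If $e(J_l)\le\log^2n$, this is because $\partial J_l\ge d+1$. Otherwise it is because $(1+\eps)^{e(J_l)}$ is superpolynomial. As $t!\le n^t$, conditions $(A1)$ and $(A2)$ hold. Lemma \ref{boundary} and Theorem \ref{main} give the upper bound.

For the last assertion we use the following known fact \cite[Lemma 5.5.26]{LP}. In a connected vertex-transitive graph of degree $d\ge3$ with no $K_d$, every set of between $2$ and $n-2$ vertices has more than $d$ edges leaving it.
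\end{proof}

Let us check the hypothesis for powers of tight cycles with $k\ge3$. Here the edges are the $k$-sets contained in $b$ cyclically consecutive vertices, for a fixed $b\ge k$. A small connected $J$ lies in a short arc, and its two extreme vertices have degree at most $d/k$ in $J$. So $\partial J\ge2d(1-1/k)>d$, and the sharp threshold is $\kappa(\ee/n)^{1/\binom{b-1}{k-1}}$.

\begin{proof}[Proof of Theorem \ref{planar}]
Let $p_0=\kappa(\ee/n)^{1/3}$. Then $\mu_{p_0}(H)\le n!\,(\ee/n)^{n-2}=n^{O(1)}$, which gives the lower bound. Let $p=(1+\eps)p_0$, and let $\Delta$ bound the degrees. As $H$ is $4$-connected, every triangle is a face, and every neighborhood induces a cycle.

Let $J$ be connected with $v(J)\ge3$, and put $b=3v(J)-6-e(J)\ge0$. By Euler's formula, the faces of $J$ of length at least four have total length at most $4b$. Unless $J$ is a triangle, every vertex with $d_J(w)<d_H(w)$ lies on such a face. Hence $\partial J\le\Delta(4b+3)$.

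To bound $\aut(J)$, specify an automorphism on the neighborhoods of the vertices of $J$, in breadth-first order. Each vertex allows at most $\Delta!$ choices. Suppose that $w$ is not the root, and that $J$ contains the whole wheel of $H$ centered at $w$. Then the images of two consecutive neighbors of $w$ are already known, namely its parent and a common neighbor, and they determine the rest. At most $(\Delta+1)\partial J$ vertices have an incomplete wheel. So $\aut(J)\le v(J)\,C^{b+1}$ for some $C=C(\Delta)$.

Since $v(J)-e(J)/3=2+b/3$, we get
\[
 \frac{(1+\eps)^{e(J)}(n/\ee)^{v(J)-e(J)/3}}{\aut(J)}\ge n^{3/2},
\]
and this also holds when $J$ is a single edge. For a subgraph with $t$ components, $\mu_p$ is at least the product of these quantities divided by $t!$. This gives $(A1)$ and $(A2)$.

Finally, $n^{v(J)-1}p^{e(J)}\ge n^{b/3}$. So a $K$-critical $J$ has $b=O(e(J)/\log n)$, and hence $\partial J=O(1+e(J)/\log n)$. Lemma \ref{boundary} and Theorem \ref{main} complete the proof.
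\end{proof}

\end{document}
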